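\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\thetabar}{\overline{\theta}}
\newcommand{\soln}{\mu^{\star}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\Paths}{\mathcal{I}_N}
\newcommand{\Pibar}{\overline{\Pi}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sYbar}{\overline{\mathsf{Y}}}
\newcommand{\sGbar}{\overline{\mathsf{G}}}
\newcommand{\Grad}{\overline{\mathrm{Grad}}}
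\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the mean-field limit for certain deep neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Oliveira and Yukimura proved that a wide, fully connected network with $L\geq 3$ hidden layers and frozen outer weights, trained by stochastic gradient descent, follows a McKean-Vlasov process whose drift involves conditional laws.

We give a short, self-contained proof of their three main theorems. Backpropagation is written as one recursion over an arbitrary family of averaging operators. A single stability estimate for this recursion yields existence of the limit, its uniqueness, and convergence of the network. The width $N$ enters through one fact: two random paths through a given neuron are unlikely to meet at another hidden neuron.

For step size $\eps$ we obtain an $L^2$ error of order $N^{-1/2}+\eps+\sqrt{\eps}$. This implies the original bound and removes its dependence on the dimension.

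\smallskip
\noindent{\bf Keywords:} deep neural networks; McKean-Vlasov process; propagation of chaos.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Training a deep neural network (DNN) sets a very large number of coupled parameters in motion. Mean-field theory replaces this system by a limiting evolution that no longer depends on the width. One of the first rigorous results of this kind in which all hidden layers grow together is due to Ara\'ujo, Oliveira and Yukimura \cite{AOY}. They identify a McKean-Vlasov problem for the weights along an input-to-output path and show that it is well posed. They then prove that its solution approximates both the loss and the individual weights under stochastic gradient descent (SGD).

The goal of this paper is to prove these results by a short argument. The main obstacle in \cite{AOY} is that the drift contains a conditional law, which depends discontinuously on the underlying measure. However, the variable being conditioned on never moves. Seen from the space of initial weights, conditioning is therefore a fixed averaging operator, and averaging is a contraction. The finite network is also built from averaging operators. We compare the two families of operators once, and everything else follows from Gronwall's inequality.

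Working on a fixed probability space is an idea we take from earlier papers, above all from Nguyen and Pham \cite{NP}. Our contribution is a way of arranging the proof so that most of the steps in \cite{AOY} and \cite{NP} become unnecessary. The only external results we use are the Picard-Lindel\"of theorem, Gronwall's inequality and basic measure theory.

Section \ref{sec:background} reviews related work. Sections \ref{sec:setup} and \ref{sec:picture} define the network and its limit, and Section \ref{sec:results} states the theorems. After an overview in Section \ref{sec:overview}, the proofs occupy Sections \ref{sec:stability} to \ref{sec:coupling}. Section \ref{sec:conclusion} has some final comments.

\medskip
\noindent{\bf Notation:} We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, $M^\dag$ for the transpose of $M$, and $[\ell:r]=\{\ell,\dots,r\}$. The norm $\|f\|_\infty=\sup|f|$ is a true supremum, not an essential one. The letter $K$ stands for a constant that depends only on the depth $L$ and on the constant $C$ of Assumption \ref{assump:activations}; $K_T$ may also depend on the time horizon $T$. Both may change from line to line.

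\section{Background and related work}\label{sec:background}

\subsection{McKean-Vlasov limits for shallow networks}
With one hidden layer, the neurons are particles that interact through their empirical measure. The resulting limit was studied by Mei, Montanari and Nguyen \cite{MMN}, Chizat and Bach \cite{CB}, Rotskoff and Vanden-Eijnden \cite{RVE}, and Sirignano and Spiliopoulos \cite{SS1}. Dimension-free estimates are due to Mei, Misiakiewicz and Montanari \cite{MMM}. The quantitative proofs compare each neuron to an ``ideal particle'' that has the same starting point and follows the limiting dynamics. This coupling goes back to Dobrushin \cite{Dobrushin} and Sznitman \cite{Sznitman}, and we use it too.

\subsection{Deep networks and our contribution}\label{sub:contribution}
For deep networks, Nguyen \cite{Nguyen} gave a heuristic derivation. Sirignano and Spiliopoulos \cite{SS2} sent the widths to infinity one after another, describing the weights as functions of their initial values.

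The proof in \cite{AOY} has two parts. Well-posedness comes from a Wasserstein contraction on a class of ``special'' measures, which must be shown to be closed, to be invariant, and to contain every solution. Convergence is obtained by passing from SGD to a finite-width gradient flow and then to ideal particles, with exponential moment estimates for each type of layer.

The closest later work is the neuronal embedding framework of Nguyen and Pham \cite{NP}. There the weights are functions on a fixed probability space and solve a system of ODEs, so conditional laws do not appear. Their setting is much more general than ours: it allows unbounded weights, trained outer layers and correlated initializations. Their argument compares SGD to the limit through an intermediate particle system and concentration inequalities, and then analyzes i.i.d.\ initializations separately. At general depth it gives dimension-free, high-probability bounds of order $N^{-c}$, for some $c>0$, up to logarithms. Pham and Nguyen obtained the rate $N^{-1/2}+\sqrt\eps$ up to a logarithm for three layers \cite{PN3}. In \cite{PNfl} they described the fluctuations of order $N^{-1/2}$ for gradient flow at any depth.

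The present proof differs from these in three ways.
\begin{enumerate}
\item One estimate, Lemma \ref{lem:stability}, serves for existence, uniqueness and convergence.
\item One second-moment computation, Lemma \ref{lem:paths}, covers every layer and both passes. It holds for all bounded functions of the initial weights on a path, so it needs no information about the dynamics.
\item SGD is compared directly to the ideal particles. There is no intermediate process, no embedding to construct, and no concentration inequality.
\end{enumerate}

\subsection{Additional background}
Descriptions of deep networks by functions on index or feature spaces also appear in E and Wojtowytsch \cite{EW} and in Fang, Lee, Yang and Zhang \cite{FLYZ}. Chizat \cite{Chizat} uses $L^2$ maps and a direct coupling for residual networks. Sums over neurons are written as expectations over random indices in \cite{PNfl}. Replacing a measure by a random variable with that law is the lifting of Lions; see \cite[Chapter 5]{CD}. The count in Lemma \ref{lem:paths} is the one behind the variance of a $U$-statistic \cite{Hoeffding} and the second moment of a directed polymer \cite{Bolthausen}. Finally, the split into stability and consistency is the usual one in numerical analysis.

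\section{Setup for rigorous results}\label{sec:setup}

The model is that of \cite[Section 3]{AOY}.

\subsection{The neural network and its loss}
Fix $L\geq3$ and $N\geq1$. Set $N_0=N_{L+1}=1$ and $N_\ell=N$ for $\ell\in[1:L]$. We are given activation functions
\[
\sigma^{(\ell)}:\R^{d_\ell}\times\R^{D_\ell}\to\R^{d_{\ell+1}}\quad(\ell\in[0:L]),
\qquad
\sigma^{(L+1)}:\R^{d_{L+1}}\to\R^{d_{L+1}}.
\]
For $\ell\in[0:L]$, the edge from neuron $p\in[1:N_\ell]$ of layer $\ell$ to neuron $q\in[1:N_{\ell+1}]$ of layer $\ell+1$ carries a weight $\theta^{(\ell)}_{p,q}\in\R^{D_\ell}$. The collection of all weights is $\btheta_N$. On input $x\in\R^{d_0}$ the network computes
\[
z^{(1)}_q=\sigma^{(0)}(x,\theta^{(0)}_{1,q}),\qquad
z^{(\ell+1)}_q=\frac1{N_\ell}\sum_{p}\sigma^{(\ell)}(z^{(\ell)}_p,\theta^{(\ell)}_{p,q})\quad(\ell\in[1:L]),
\]
and returns $\widehat y(x,\btheta_N)=\sigma^{(L+1)}(z^{(L+1)}_1)$. Data points $\xi=(x,y)\in\R^{d_0}\times\R^{d_{L+1}}$ have law $P$, and $\E_\xi$ denotes integration against $P$. The loss is
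\[
\Loss_N(\btheta_N)=\tfrac12\,\E_\xi|y-\widehat y(x,\btheta_N)|^2 .
\]

\subsection{The backpropagation equations}
Given $\xi$, let $m^{(\ell)}_p$ be $N_\ell$ times the gradient of $\frac12|y-\widehat y|^2$ with respect to $z^{(\ell)}_p$. Let $g^{(\ell)}_{p,q}$ be $N_\ell N_{\ell+1}$ times its gradient with respect to $\theta^{(\ell)}_{p,q}$. The chain rule gives $m^{(L+1)}_1=D\sigma^{(L+1)}(z_1^{(L+1)})^\dag(\widehat y-y)$ and, for $\ell\in[1:L]$,
\[
m^{(\ell)}_p=\frac1{N_{\ell+1}}\sum_q D_z\sigma^{(\ell)}(z^{(\ell)}_p,\theta^{(\ell)}_{p,q})^\dag\, m^{(\ell+1)}_q,
\qquad
g^{(\ell)}_{p,q}=D_\theta\sigma^{(\ell)}(z^{(\ell)}_p,\theta^{(\ell)}_{p,q})^\dag\, m^{(\ell+1)}_q .
\]

\subsection{Training by stochastic gradient descent}
Fix a step size $\eps>0$ and a schedule $\alpha:[0,\infty)\to\R$. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $P$. The weights with $\ell\in\{0,L\}$ are frozen. For $\ell\in[1:L-1]$,
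\begin{equation}\label{eq:sgd}
\theta^{(\ell)}_{p,q}(k+1)=\theta^{(\ell)}_{p,q}(k)-\eps\,\alpha(k\eps)\,g^{(\ell)}_{p,q},
\end{equation}
where $g^{(\ell)}_{p,q}$ is computed from the weights $\btheta_N(k)$ and the data point $\xi_{k+1}$.

\section{Mean-field picture for the weights}\label{sec:picture}

\subsection{Paths and averages}\label{sub:paths}
The weights along an input-to-output path form a vector $a=(a^{(0)},\dots,a^{(L)})\in\R^D$, where $D=D_0+\dots+D_L$. The following definition covers both the network and its limit.

\begin{definition}[Averaging system]
An \emph{averaging system} is a measurable space $S$ with Markov kernels $\Pi_2,\dots,\Pi_{L+1}$ from $S$ to itself, acting on functions by $\Pi_\ell f(s)=\int f(s')\,\Pi_\ell(s,ds')$. Given a measurable $\theta:S\to\R^D$ and a data point $\xi=(x,y)$, define functions on $S$ by
\begin{equation}\label{eq:pass}
\begin{aligned}
z^{(1)}&=\sigma^{(0)}(x,\theta^{(0)}),\\
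z^{(\ell+1)}&=\Pi_{\ell+1}\big[\sigma^{(\ell)}(z^{(\ell)},\theta^{(\ell)})\big],&&\ell=1,\dots,L,\\
\sY_\xi[\theta]&=\sigma^{(L+1)}(z^{(L+1)}),\\
m^{(L+1)}&=D\sigma^{(L+1)}(z^{(L+1)})^\dag\,(\sY_\xi[\theta]-y),\\
m^{(\ell)}&=\Pi_\ell\big[D_z\sigma^{(\ell)}(z^{(\ell)},\theta^{(\ell)})^\dag\, m^{(\ell+1)}\big],&&\ell=L,\dots,2,\\
g^{(\ell)}&=D_\theta\sigma^{(\ell)}(z^{(\ell)},\theta^{(\ell)})^\dag\, m^{(\ell+1)},&&\ell=1,\dots,L-1.
\end{aligned}
\end{equation}
We set $\sG_\xi[\theta]=(0,g^{(1)},\dots,g^{(L-1)},0):S\to\R^D$.
\end{definition}

Under the assumptions of \S\ref{sub:assumptions} all these functions are bounded and jointly measurable in $\xi$ and the point of $S$.

The network is an example. Let $\Paths=\prod_{\ell=0}^{L+1}[1:N_\ell]$ be the set of paths $i=(i_0,\dots,i_{L+1})$, and put
\begin{equation}\label{eq:pathaverage}
\Pi_\ell f(i)=\text{the average of }f(j)\text{ over all }j\in\Paths\text{ with }j_\ell=i_\ell .
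\end{equation}
Take $\theta(i)=(\theta^{(\ell)}_{i_\ell,i_{\ell+1}})_{\ell=0}^L$. Then \eqref{eq:pass} reproduces the formulas of Section \ref{sec:setup}, line by line:
\[
z^{(\ell)}(i)=z^{(\ell)}_{i_\ell},\qquad \sY_\xi[\theta]=\widehat y(x,\btheta_N),\qquad m^{(\ell)}(i)=m^{(\ell)}_{i_\ell},\qquad g^{(\ell)}(i)=g^{(\ell)}_{i_\ell,i_{\ell+1}}.
\]

\subsection{Mean-field representation of the dynamics}\label{sub:meanfield}
In the limit, an average over the paths through a neuron in layers $2,\dots,L-1$ or $L+1$ should become deterministic. The paths through a neuron in layer $L$ all share their last weight, so that weight should survive the averaging. Accordingly, a probability measure $\mu$ on $\R^D$ defines an averaging system on $S=\R^D$ by
\begin{equation}\label{eq:musystem}
\Pi^\mu_\ell f=\int f\,d\mu\quad(\ell\neq L),\qquad
\Pi^\mu_Lf(a)=\int f\,d\mu(\,\cdot\mid a^{(L)}),
\end{equation}
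where $\mu(\,\cdot\mid a^{(L)})$ is a regular conditional law given the last block. Running \eqref{eq:pass} in this system with $\theta=\id$, we define
\[
\overline y(x,\mu)=\sY_\xi[\id],\qquad
\Grad(\xi,\mu,a)=\sG_\xi[\id](a),\qquad
\overline\Loss(\mu)=\tfrac12\,\E_\xi|y-\overline y(x,\mu)|^2 .
\]
To spell this out, let $\Theta\sim\mu$. Then $z^{(\ell)}$ and $m^{(\ell)}$ are constants for $\ell\in[2:L-1]\cup\{L+1\}$, while $z^{(L)}$ and $m^{(L)}$ are functions of $a^{(L)}$. In particular,
\begin{align}
z^{(L)}(a^{(L)})&=\E\big[\sigma^{(L-1)}(z^{(L-1)},\Theta^{(L-1)})\,\big|\,\Theta^{(L)}=a^{(L)}\big],\notag\\
m^{(L-1)}&=\E\big[D_z\sigma^{(L-1)}(z^{(L-1)},\Theta^{(L-1)})^\dag\, m^{(L)}(\Theta^{(L)})\big].\label{eq:joint}
\end{align}
These are the objects of \cite[\S4.3]{AOY}. In the notation there, $z^{(\ell)}=\overline z^{(\ell)}$ and $m^{(\ell)}=(\overline M^{(\ell)})^\dag(\overline y-y)$; see also \S\ref{sub:comments}.

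For a measure $\nu$ on trajectories in $\R^D$, we write $\nu_t$ for its time-$t$ marginal. We write $\nu^{(\ell)}$ and $\nu^{(\ell,\ell+1)}$ for the laws of the indicated blocks, and $\nu^{(\ell\mid r)}$ for the conditional law of block $\ell$ given block $r$.

\begin{definition}[McKean-Vlasov problem]\label{def:MV}
A probability measure $\nu$ on $C([0,T],\R^D)$ solves the McKean-Vlasov problem with initial law $\mu_0$ if $\nu_0=\mu_0$ and $\Theta\sim\nu$ satisfies, almost surely,
\begin{equation}\label{eq:MV}
\Theta(t)=\Theta(0)-\int_0^t\alpha(s)\,\E_\xi\big[\Grad(\xi,\nu_s,\Theta(s))\big]\,ds\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

The conditional laws in \eqref{eq:MV} are taken to be jointly measurable in $(s,a^{(L)})$. For each $s$, two such choices give the same integrand almost surely. By Fubini's theorem they therefore give the same equation.

\section{Statement of rigorous results}\label{sec:results}

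\subsection{Technical assumptions}\label{sub:assumptions}
The hypotheses are those of \cite{AOY}, except that we need no moment condition and no sign condition on $\alpha$.

\begin{assumption}[Initialization]
The weights $\theta^{(\ell)}_{p,q}(0)$ are mutually independent and independent of the data, and $\theta^{(\ell)}_{p,q}(0)$ has law $\mu_0^{(\ell)}$. We put $\mu_0=\mu_0^{(0)}\times\dots\times\mu_0^{(L)}$.
\end{assumption}

\begin{assumption}[Boundedness and smoothness]\label{assump:activations}
For some $C>1$, the functions $\sigma^{(\ell)}$ and $\alpha$ and their first derivatives are bounded by $C$, each $D\sigma^{(\ell)}$ is $C$-Lipschitz, and $|y|\leq C$ for $P$-almost every $(x,y)$.
\end{assumption}

From now on, all data points satisfy $|y|\leq C$.

\subsection{Main theorems}
The following statements hold under these assumptions, for every $T>0$.

\begin{theorem}[Existence and uniqueness; proof in Section \ref{sec:existence}]\label{thm:existence}
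The McKean-Vlasov problem has exactly one solution $\soln$. There are deterministic Borel maps $F^{(\ell)}$, with values in $C([0,T],\R^{D_\ell})$, such that the trajectories of $\Theta\sim\soln$ satisfy, almost surely,
\begin{align*}
\Theta^{(1)}&=F^{(1)}\big(\Theta^{(0)}(0),\Theta^{(1)}(0)\big),\\
\Theta^{(\ell)}&=F^{(\ell)}\big(\Theta^{(\ell)}(0)\big)\qquad(\ell\in[2:L-2]),\\
\Theta^{(L-1)}&=F^{(L-1)}\big(\Theta^{(L-1)}(0),\Theta^{(L)}(0)\big),
\end{align*}
while $\Theta^{(0)}$ and $\Theta^{(L)}$ are constant in time. Consequently,
\[
\soln=(\soln)^{(0,1)}\times\prod_{\ell=2}^{L-2}(\soln)^{(\ell)}\times(\soln)^{(L-1,L)} .
\]
\end{theorem}

The solutions for different $T$ are restrictions of one process on $[0,\infty)$. Thus $\soln_{k\eps}$ makes sense below even when $k\eps>T$.

\begin{theorem}[Approximation of the loss; proof in Section \ref{sec:coupling}]\label{thm:loss}
For all $N\geq1$, $\eps>0$ and $k\in[0:\lceil T/\eps\rceil]$,
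\[
\Big(\E\big|\Loss_N(\btheta_N(k))-\overline\Loss(\soln_{k\eps})\big|^2\Big)^{1/2}\leq K_T\Big(\frac1{\sqrt N}+\eps+\sqrt\eps\Big).
\]
\end{theorem}

\begin{theorem}[Approximation by ideal particles; proof in Section \ref{sec:coupling}]\label{thm:particles}
On the probability space of the SGD process there are continuous trajectories $\thetabar^{(\ell)}_{p,q}$, one for each edge, with the following properties.
\begin{enumerate}
\item The trajectories with $\ell\notin\{1,L-1\}$ are independent, and $\thetabar^{(\ell)}_{p,q}\sim(\soln)^{(\ell)}$.
\item Given these, the remaining trajectories are independent, with
\[
\thetabar^{(1)}_{p,q}\sim(\soln)^{(1\mid0)}\big(\,\cdot\mid\thetabar^{(0)}_{1,p}\big),\qquad
\thetabar^{(L-1)}_{p,q}\sim(\soln)^{(L-1\mid L)}\big(\,\cdot\mid\thetabar^{(L)}_{q,1}\big).
\]
\item For every path $i\in\Paths$ we have $(\thetabar^{(\ell)}_{i_\ell,i_{\ell+1}})_{\ell=0}^L\sim\soln$ and, for all $k\in[0:\lceil T/\eps\rceil]$,
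\[
\bigg(\E\Big[\Big(\sum_{\ell=0}^L\big|\theta^{(\ell)}_{i_\ell,i_{\ell+1}}(k)-\thetabar^{(\ell)}_{i_\ell,i_{\ell+1}}(k\eps)\big|\Big)^2\Big]\bigg)^{1/2}\leq K_T\Big(\frac1{\sqrt N}+\eps+\sqrt\eps\Big).
\]
\end{enumerate}
\end{theorem}

\subsection{Comments on the original statements}\label{sub:comments}
Theorems \ref{thm:existence}--\ref{thm:particles} imply Theorems 5.3--5.5 of \cite{AOY}. Those bound the first moments of the same errors by $K_T(\sqrt{d/N}+\eps+\sqrt{\eps d})$, where $d=\max_\ell d_\ell\geq1$. Two formulas in \cite{AOY} call for a comment.

\begin{remark}[Sign]
The displayed gradients in \cite{AOY} contain $y-\widehat y$ and $y-\overline y$, which is the opposite of the sign required for descent. Since we allow $\alpha$ to be negative, both conventions are covered.
\end{remark}

\begin{remark}[The backward pass at layer $L-1$]
The formula for $\overline M^{(L-1)}$ in \cite[\S4.3.2]{AOY} is printed with two integrals, the second against a measure whose superscript is incomplete. We read it as the joint integral \eqref{eq:joint}. This reading is forced: with a product of two marginal integrals, the approximation theorems would be false.

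To see this, take $L=3$, all dimensions equal to $1$, $\alpha=1$, $y=1$ and $\sigma^{(0)}=0$. For arguments in $[-2,2]$, let $\sigma^{(1)}(z,\theta)=\theta$, $\sigma^{(2)}(z,\theta)=\sigma^{(3)}(z,\theta)=z\theta$ and $\sigma^{(4)}(z)=z$, and cut these functions off smoothly outside. Start from $\Theta^{(1)}=1$, $\Theta^{(2)}=0$ and $\Theta^{(3)}$ uniform on $\{-1,1\}$. For small times the solution of \eqref{eq:MV} is $\Theta^{(1)}=u$, $\Theta^{(2)}=v\Theta^{(3)}$, with
\[
u'=v(1-uv),\qquad v'=u(1-uv),\qquad \overline y=uv .
\]
Hence $\overline y\,'=(u^2+v^2)(1-\overline y)>1-\overline y$ for small $t>0$. With the product formula, $\E\,m^{(3)}=0$ would give $u\equiv1$ and $\overline y\,'=1-\overline y$. The two losses differ, and by Theorem \ref{thm:loss} the network follows the first.
\end{remark}

\section{Proof overview}\label{sec:overview}

Everything is compared to one \emph{reference system}, namely \eqref{eq:musystem} for the initial law $\mu_0$. As $\mu_0$ is a product, its kernels are explicit:
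\[
\Pibar_\ell f=\int f\,d\mu_0\quad(\ell\neq L),\qquad
\Pibar_Lf(a)=\int f(c^{(0)},\dots,c^{(L-1)},a^{(L)})\,d\mu_0(c).
\]
For Borel $\phi:\R^D\to\R^D$, we write $\sYbar_\xi[\phi]$ and $\sGbar_\xi[\phi]$ for the results of \eqref{eq:pass} in this system. One should think of $\phi(a)$ as the current weights on a path whose initial weights were $a$.

Lemma \ref{lem:stability} says that if the kernels of a system are $\delta$-close to the reference kernels, then its outputs and gradients are close to the reference ones. We apply it three times.
\begin{center}
\begin{tabular}{llll}
Purpose & Space $S$ & Norm & $\delta$\\ \hline
existence & $\R^D$ & supremum & $0$\\
uniqueness & trajectories & $L^2$ & $0$\\
convergence & sample space $\times$ paths & $L^2$, worst path & $\sqrt{L/N}$
\end{tabular}
\end{center}
The last value of $\delta$ comes from Lemma \ref{lem:paths}.

\section{A stability estimate for backpropagation}\label{sec:stability}

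A seminorm on the measurable real functions on $S$, possibly taking the value $+\infty$, is \emph{monotone} if $|f|\leq|h|$ implies $\|f\|\leq\|h\|$. For vector-valued $f$ we put $\|f\|=\|\,|f|\,\|$.

\begin{lemma}[Stability]\label{lem:stability}
In any averaging system, $|\sG_\xi[\theta]|\leq K$. Suppose moreover that a monotone seminorm $\|\cdot\|$, a measurable map $A:S\to\R^D$ and a number $\delta\geq0$ satisfy, for all $\ell\in[2:L+1]$,
\begin{enumerate}
\item[(a)] $\|\Pi_\ell h\|\leq\|h\|$ for all bounded measurable vector-valued $h$ on $S$;
\item[(b)] $\|\Pi_\ell[f\circ A]-(\Pibar_\ell f)\circ A\|\leq\delta\|f\|_\infty$ for all bounded Borel vector-valued $f$ on $\R^D$.
\end{enumerate}
Then for every data point $\xi$ and all measurable $\theta:S\to\R^D$ and $\phi:\R^D\to\R^D$,
\[
\big\|\sY_\xi[\theta]-\sYbar_\xi[\phi]\circ A\big\|+\big\|\sG_\xi[\theta]-\sGbar_\xi[\phi]\circ A\big\|\leq K\big(\|\theta-\phi\circ A\|+\delta\big).
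\]
\end{lemma}

\begin{proof}
The activations are bounded by $C$, so $|m^{(L+1)}|\leq2C^2$. Each backward step multiplies this bound by at most $C$. Thus every function defined or averaged in \eqref{eq:pass} is bounded by $B=2C^{L+2}$, which proves the first claim. On the set $\{|m|\leq B\}$, the maps
\[
(z,\theta,m)\mapsto D_z\sigma^{(\ell)}(z,\theta)^\dag m,\qquad (z,\theta,m)\mapsto D_\theta\sigma^{(\ell)}(z,\theta)^\dag m
\]
are $K$-Lipschitz. So are the activations and $z\mapsto D\sigma^{(L+1)}(z)^\dag(\sigma^{(L+1)}(z)-y)$.

For each function $h$ in the recursion for $\theta$, let $\overline h$ be its counterpart in the reference recursion for $\phi$, and put $\Delta(h)=\|h-\overline h\circ A\|$. By (a) and (b), an averaging step costs at most $B\delta$:
\[
\Delta(\Pi_\ell h)\leq\big\|\Pi_\ell[h-\overline h\circ A]\big\|+\big\|\Pi_\ell[\overline h\circ A]-(\Pibar_\ell\overline h)\circ A\big\|\leq\Delta(h)+B\delta .
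\]
Let $\eta=\|\theta-\phi\circ A\|+\delta$. The Lipschitz bounds and monotonicity turn the six lines of \eqref{eq:pass} into
\begin{align*}
\Delta(z^{(1)})&\leq K\eta,&
\Delta(z^{(\ell+1)})&\leq K\big(\Delta(z^{(\ell)})+\eta\big),\\
\Delta(\sY_\xi)&\leq K\Delta(z^{(L+1)}),&
\Delta(m^{(L+1)})&\leq K\Delta(z^{(L+1)}),\\
\Delta(m^{(\ell)})&\leq K\big(\Delta(z^{(\ell)})+\Delta(m^{(\ell+1)})+\eta\big),&
\Delta(g^{(\ell)})&\leq K\big(\Delta(z^{(\ell)})+\Delta(m^{(\ell+1)})+\eta\big).
\end{align*}
Induction, first forward and then backward, bounds all these quantities by $K\eta$.
\end{proof}

\section{Existence and uniqueness for the McKean-Vlasov problem}\label{sec:existence}

We first note that the time-dependent kernels in \eqref{eq:MV} can be replaced by fixed ones.

\begin{lemma}[Change of variables]\label{lem:lift}
Let $\Theta$ be a continuous $\R^D$-valued process on a standard Borel probability space $(S,\nu)$, with $\Theta^{(L)}$ constant in time, and let $\nu_s$ be the law of $\Theta(s)$. Let $\Pi_L$ be a regular conditional distribution of $\nu$ given $\Theta^{(L)}(0)$, and let $\Pi_\ell$ be integration against $\nu$ for $\ell\neq L$. Then, for a jointly measurable choice of the conditional laws $\nu_s(\,\cdot\mid a^{(L)})$,
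\[
\overline y(x,\nu_s)=\sY_\xi[\Theta(s)],\qquad
\Grad(\xi,\nu_s,\Theta(s))=\sG_\xi[\Theta(s)]\qquad\text{for all }s,\xi .
\]
\end{lemma}

\begin{proof}
Since $\Theta^{(L)}(s)=\Theta^{(L)}(0)$, we may take $\nu_s(\,\cdot\mid a^{(L)})$ to be the image of $\nu(\,\cdot\mid\Theta^{(L)}(0)=a^{(L)})$ under $\Theta(s)$. Then $\Pi_\ell[f\circ\Theta(s)]=(\Pi_\ell^{\nu_s}f)\circ\Theta(s)$ for every $\ell$ and every bounded Borel $f$. So each line of \eqref{eq:pass} commutes with composition with $\Theta(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\underline{Step 1: existence and structure.}
For Borel $\phi:\R^D\to\R^D$, define $b(\phi)(a)=\E_\xi\big[\sGbar_\xi[\phi](a)\big]$. Apply Lemma \ref{lem:stability} to the reference system itself, with the supremum norm, $A=\id$ and $\delta=0$. This gives
\begin{equation}\label{eq:b}
\|b(\phi)\|_\infty\leq K,\qquad\|b(\phi)-b(\phi')\|_\infty\leq K\|\phi-\phi'\|_\infty .
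\end{equation}
Let $V$ be the space of bounded Borel maps $u:\R^D\to\R^D$ such that
\begin{itemize}
\item $u^{(0)}=0$ and $u^{(L)}=0$;
\item $u^{(1)}$ depends only on $(a^{(0)},a^{(1)})$, and $u^{(L-1)}$ only on $(a^{(L-1)},a^{(L)})$;
\item $u^{(\ell)}$ depends only on $a^{(\ell)}$, for $\ell\in[2:L-2]$.
\end{itemize}
It is a Banach space under $\|\cdot\|_\infty$. Run \eqref{eq:pass} in the reference system for $\phi=\id+u$ with $u\in V$. Then $z^{(1)}$ depends only on $a^{(0)}$, and $m^{(L)}$ only on $a^{(L)}$, while $z^{(\ell)}$ and $m^{(\ell)}$ are constant for $\ell\in[2:L-1]$. The last line of \eqref{eq:pass} therefore shows that $b(\id+u)\in V$.

The Picard-Lindel\"of theorem \cite[Theorem 7.3]{Brezis} states that a Lipschitz vector field on a Banach space has a unique $C^1$ integral curve on $[0,\infty)$ from each starting point. By \eqref{eq:b} it applies to the field $(t,u)\mapsto(1,-\alpha(|t|)\,b(\id+u))$ on $\R\times V$. Starting from $(0,0)$, we obtain maps $\Phi_t\in\id+V$ with
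\begin{equation}\label{eq:flow}
\Phi_t(a)=a-\int_0^t\alpha(s)\,b(\Phi_s)(a)\,ds\qquad\text{for all }a\in\R^D,\ t\geq0 .
\end{equation}
Let $\soln$ be the law of $t\mapsto\Phi_t(a)$ when $a\sim\mu_0$. Lemma \ref{lem:lift}, applied to this process on $(\R^D,\mu_0)$ with the reference kernels, gives
\begin{equation}\label{eq:identify}
\overline y(x,\soln_s)=\sYbar_\xi[\Phi_s],\qquad\Grad(\xi,\soln_s,\Phi_s(a))=\sGbar_\xi[\Phi_s](a).
\end{equation}
So \eqref{eq:flow} is \eqref{eq:MV}, and $\soln$ is a solution. Take $F^{(\ell)}$ to be the $\ell$-th block of $a\mapsto(\Phi_t(a))_{t}$. By the definition of $V$, it depends only on the stated arguments. The factorization of $\soln$ follows because $\mu_0$ is a product.

\smallskip
\underline{Step 2: uniqueness.}
Let $\nu$ be any solution. It is carried by the closed set $S$ of trajectories whose last block is constant. Let $\Theta$ be the canonical process on $S$, put $A=\Theta(0)$, and give $S$ the kernels of Lemma \ref{lem:lift} and the $L^2(\nu)$ norm. Condition (a) of Lemma \ref{lem:stability} is Jensen's inequality. Condition (b) holds with $\delta=0$, because $A\sim\mu_0$: both terms are versions of $\E[f(A)\mid A^{(L)}]$ if $\ell=L$, and both equal $\E f(A)$ otherwise.

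By \eqref{eq:MV}, \eqref{eq:flow} and Lemma \ref{lem:lift}, almost surely
\[
\Theta(t)-\Phi_t\circ A=-\int_0^t\alpha(s)\,\E_\xi\big[\sG_\xi[\Theta(s)]-\sGbar_\xi[\Phi_s]\circ A\big]\,ds .
\]
The integrand is bounded, so $e(t)=\|\Theta(t)-\Phi_t\circ A\|$ is finite and continuous. Minkowski's inequality and Lemma \ref{lem:stability} give $e(t)\leq K\int_0^te(s)\,ds$. Hence $e\equiv0$ by Gronwall's inequality. Both processes are continuous, so they coincide almost surely, and $\nu=\soln$.
\end{proof}

\section{Pairs of paths and the law of large numbers}\label{sec:paths}

Let $\Omega$ be the probability space carrying the initial weights and the data. From now on $S=\Omega\times\Paths$, with the kernels \eqref{eq:pathaverage} acting on the path variable. We regard a function on $S$ as a family of random vectors $h(i)$ indexed by paths, and set
\[
\|h\|=\max_{i\in\Paths}\big(\E|h(i)|^2\big)^{1/2},\qquad
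A(i)=\big(\theta^{(\ell)}_{i_\ell,i_{\ell+1}}(0)\big)_{\ell=0}^L\sim\mu_0 .
\]
This seminorm is monotone, and it satisfies condition (a) of Lemma \ref{lem:stability} by the triangle inequality. The next lemma is condition (b).

\begin{lemma}[Path averages]\label{lem:paths}
For every $\ell\in[2:L+1]$ and every bounded Borel vector-valued $f$ on $\R^D$,
\[
\big\|\Pi_\ell[f\circ A]-(\Pibar_\ell f)\circ A\big\|\leq\sqrt{L/N}\;\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Fix a path $i$, let $Q=\{j\in\Paths:j_\ell=i_\ell\}$, and put $h=f-\Pibar_\ell f$. The value $(\Pibar_\ell f)(A(j))$ is the same for all $j\in Q$. Indeed, $\Pibar_\ell f$ is constant if $\ell\neq L$, and if $\ell=L$ it depends only on the last weight, which all paths in $Q$ share. So the second moment we must bound is
\begin{equation}\label{eq:pairs}
\E\Big|\frac1{|Q|}\sum_{j\in Q}h(A(j))\Big|^2=\frac1{|Q|^2}\sum_{j,j'\in Q}\E\big\langle h(A(j)),h(A(j'))\big\rangle .
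\end{equation}
Call a pair $j,j'\in Q$ \emph{separated} if $j_r\neq j'_r$ for all $r\in[1:L]\setminus\{\ell\}$. Consider such a pair, and recall that $\ell\geq2$.
\begin{itemize}
\item If $\ell\neq L$, the two paths have no common edge. Then $h(A(j))$ and $h(A(j'))$ are independent and centered.
\item If $\ell=L$, they share only their last edge. Conditionally on its weight, $h(A(j))$ and $h(A(j'))$ are independent and centered.
\end{itemize}
So separated pairs contribute zero to \eqref{eq:pairs}. For each $r\in[1:L]\setminus\{\ell\}$, a fraction $1/N$ of the pairs have $j_r=j'_r$. Thus at most a fraction $L/N$ of the pairs are not separated. Each of these contributes at most $\int|h|^2d\mu_0\leq\|f\|_\infty^2$, by Cauchy-Schwarz and because $\Pibar_\ell$ is an orthogonal projection in $L^2(\mu_0)$.
\end{proof}

\section{Ideal particles and loss approximation}\label{sec:coupling}

Let $\theta_k(i)=(\theta^{(\ell)}_{i_\ell,i_{\ell+1}}(k))_{\ell=0}^L$ be the SGD weights along the path $i$. By \S\ref{sub:paths}, the update \eqref{eq:sgd} reads
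\[
\theta_0=A,\qquad\theta_{k+1}=\theta_k-\eps\,\alpha(k\eps)\,\sG_{\xi_{k+1}}[\theta_k].
\]
Put $e_k=\|\theta_k-\Phi_{k\eps}\circ A\|$. Lemmas \ref{lem:stability} and \ref{lem:paths} show that, for every fixed data point $\xi$,
\begin{equation}\label{eq:onestep}
\big\|\sY_\xi[\theta_k]-\sYbar_\xi[\Phi_{k\eps}]\circ A\big\|+\big\|\sG_\xi[\theta_k]-\sGbar_\xi[\Phi_{k\eps}]\circ A\big\|\leq K\big(e_k+N^{-1/2}\big).
\end{equation}

\begin{lemma}[SGD follows the flow]\label{lem:gronwall}
For all $k\in[0:\lceil T/\eps\rceil]$, we have $e_k\leq K_T(N^{-1/2}+\eps+\sqrt\eps)$.
\end{lemma}

\begin{proof}
All drifts are bounded, so $e_k\leq Kk\eps\leq K(T+\eps)$. This settles the case $\eps>1$. Assume now that $\eps\leq1$, so that $k\eps\leq T+1$. Subtracting the increments of $\Phi$ from those of SGD gives
\begin{equation}\label{eq:decomposition}
\theta_k-\Phi_{k\eps}\circ A=-\sum_{r=0}^{k-1}\Big(\eps\,\alpha(r\eps)\,(U_r+W_r)+R_r\circ A\Big),
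\end{equation}
where
\begin{align*}
U_r&=\sG_{\xi_{r+1}}[\theta_r]-\sGbar_{\xi_{r+1}}[\Phi_{r\eps}]\circ A,\\
W_r&=\big(\sGbar_{\xi_{r+1}}[\Phi_{r\eps}]-b(\Phi_{r\eps})\big)\circ A,\\
R_r&=\Phi_{(r+1)\eps}-\Phi_{r\eps}+\eps\,\alpha(r\eps)\,b(\Phi_{r\eps}).
\end{align*}
We bound the three terms in turn.
\begin{itemize}
\item The sample $\xi_{r+1}$ is independent of $(\btheta_N(0),\btheta_N(r))$. For each path, we may therefore square \eqref{eq:onestep} and integrate over $\xi$. This gives $\|U_r\|\leq K(e_r+N^{-1/2})$.
\item Fix a path $i$ and condition on $A(i)$. The vectors $W_r(i)$ are then independent, centered and bounded by $K$. Their variances add, so $\|\sum_{r<k}\alpha(r\eps)W_r\|\leq K\sqrt k$.
\item By \eqref{eq:b} and \eqref{eq:flow}, the map $s\mapsto\alpha(s)\,b(\Phi_s)$ is $K$-Lipschitz in the supremum norm. So $\|R_r\|_\infty\leq K\eps^2$.
\end{itemize}
Inserting these bounds in \eqref{eq:decomposition} yields
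\[
e_k\leq K\eps\sum_{r<k}e_r+K\big(k\eps N^{-1/2}+\eps\sqrt k+k\eps^2\big)\leq K\eps\sum_{r<k}e_r+c,
\]
with $c=K(T+1)(N^{-1/2}+\sqrt\eps+\eps)$. By induction, $e_k\leq c(1+K\eps)^k\leq c\exp(K(T+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
The function $v\mapsto\frac12|y-v|^2$ is $2C$-Lipschitz on $\{|v|\leq C\}$. We have $\sY_\xi[\theta_k]=\widehat y(x,\btheta_N(k))$ and, by \eqref{eq:identify}, $\sYbar_\xi[\Phi_{k\eps}]=\overline y(x,\soln_{k\eps})$. Minkowski's inequality and \eqref{eq:onestep} give
\[
\Big(\E\big|\Loss_N(\btheta_N(k))-\overline\Loss(\soln_{k\eps})\big|^2\Big)^{1/2}
\leq2C\,\E_\xi\big\|\sY_\xi[\theta_k]-\sYbar_\xi[\Phi_{k\eps}]\circ A\big\|\leq K\big(e_k+N^{-1/2}\big).
\]
Lemma \ref{lem:gronwall} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:particles}]
For $\ell\in\{0,L\}$, let $\thetabar^{(\ell)}_{p,q}$ be constant and equal to $\theta^{(\ell)}_{p,q}(0)$. For $\ell\in[2:L-2]$, let $\thetabar^{(\ell)}_{p,q}=F^{(\ell)}(\theta^{(\ell)}_{p,q}(0))$. Finally, let
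\[
\thetabar^{(1)}_{p,q}=F^{(1)}\big(\theta^{(0)}_{1,p}(0),\theta^{(1)}_{p,q}(0)\big),\qquad
\thetabar^{(L-1)}_{p,q}=F^{(L-1)}\big(\theta^{(L-1)}_{p,q}(0),\theta^{(L)}_{q,1}(0)\big).
\]
Along a path $i$ these trajectories form the process $t\mapsto\Phi_t(A(i))$, whose law is $\soln$. Together with Lemma \ref{lem:gronwall} and the inequality $\sum_\ell|a^{(\ell)}|\leq\sqrt{L+1}\,|a|$, this proves (3).

Each trajectory in (1) is a function of its own initial weight, so these trajectories are independent. Conditioning on them fixes the weights with $\ell\in\{0,L\}$. It leaves the initial weights with $\ell\in\{1,L-1\}$ independent, with their original laws. Hence the remaining trajectories are conditionally independent. The conditional law of $\thetabar^{(1)}_{p,q}$ is the image of $\mu_0^{(1)}$ under $F^{(1)}(\theta^{(0)}_{1,p}(0),\cdot\,)$. By Theorem \ref{thm:existence}, this is $(\soln)^{(1\mid0)}(\,\cdot\mid\thetabar^{(0)}_{1,p})$. The same reasoning applies to $\thetabar^{(L-1)}_{p,q}$, which proves (2).
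\end{proof}

\section{Conclusion}\label{sec:conclusion}

The mean-field limit of \cite{AOY} rests on two facts. Backpropagation is a finite composition of Lipschitz maps and averages, and paths through a common neuron are mostly disjoint otherwise. The dependence structure of the solution plays no role in the error estimate of Lemma \ref{lem:gronwall}. It is needed only to attach the ideal particles to edges rather than to paths.

The argument keeps the main limitations of the original result. The constants grow exponentially with $T$, and the activations must be bounded and smooth. Boundedness is what makes the maps in Lemma \ref{lem:stability} globally Lipschitz. It would be interesting to know whether a weighted version of that lemma gives an equally short treatment of the unbounded weights and correlated initializations in \cite{NP}.

\begin{thebibliography}{99}

\bibitem{AOY} D.~Ara\'ujo, R.~I. Oliveira and D.~Yukimura. A mean-field limit for certain deep neural networks. arXiv:1906.00193, 2019.

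\bibitem{Bolthausen} E.~Bolthausen. A note on the diffusion of directed polymers in a random environment. \emph{Comm. Math. Phys.}, 123:529--534, 1989.

\bibitem{Brezis} H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.

\bibitem{Chizat} L.~Chizat. The hidden width of deep ResNets: tight error bounds and phase diagram. arXiv:2509.10167, 2025.

\bibitem{CB} L.~Chizat and F.~Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. In \emph{Advances in Neural Information Processing Systems 31}, 2018.

\bibitem{Dobrushin} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.}, 13:115--123, 1979.

\bibitem{EW} W.~E and S.~Wojtowytsch. On the Banach spaces associated with multi-layer ReLU networks: function representation, approximation theory and gradient descent dynamics. arXiv:2007.15623, 2020.

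\bibitem{FLYZ} C.~Fang, J.~D. Lee, P.~Yang and T.~Zhang. Modeling from features: a mean-field framework for over-parameterized deep neural networks. In \emph{Conference on Learning Theory}, 2021. arXiv:2007.01452.

\bibitem{Hoeffding} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem{MMM} S.~Mei, T.~Misiakiewicz and A.~Montanari. Mean-field theory of two-layers neural networks: dimension-free bounds and kernel limit. arXiv:1902.06015, 2019.

\bibitem{MMN} S.~Mei, A.~Montanari and P.-M. Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{Proc. Natl. Acad. Sci. USA}, 115:E7665--E7671, 2018.

\bibitem{Nguyen} P.-M. Nguyen. Mean field limit of the learning dynamics of multilayer neural networks. arXiv:1902.02880, 2019.

\bibitem{NP} P.-M. Nguyen and H.~T. Pham. A rigorous framework for the mean field limit of multilayer neural networks. \emph{Math. Stat. Learn.}, 6:201--357, 2023.

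\bibitem{PN3} H.~T. Pham and P.-M. Nguyen. Global convergence of three-layer neural networks in the mean field regime. In \emph{International Conference on Learning Representations}, 2021. arXiv:2105.05228.

\bibitem{PNfl} H.~T. Pham and P.-M. Nguyen. Limiting fluctuation and trajectorial stability of multilayer neural networks with mean field training. In \emph{Advances in Neural Information Processing Systems 34}, 2021. arXiv:2110.15954.

\bibitem{RVE} G.~M. Rotskoff and E.~Vanden-Eijnden. Neural networks as interacting particle systems: asymptotic convexity of the loss landscape and universal scaling of the approximation error. arXiv:1805.00915, 2018.

\bibitem{SS1} J.~Sirignano and K.~Spiliopoulos. Mean field analysis of neural networks: a law of large numbers. \emph{SIAM J. Appl. Math.}, 80:725--752, 2020.

\bibitem{SS2} J.~Sirignano and K.~Spiliopoulos. Mean field analysis of deep neural networks. \emph{Math. Oper. Res.}, 47(1), 2022. arXiv:1903.04440.

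\bibitem{Sznitman} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, pages 165--251. Springer, 1991.

\end{thebibliography}
\end{document}
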